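\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eqn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On the theory of Bose--Einstein condensation of interacting ferromagnons: the condensation threshold of a thin Heisenberg film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnon condensation in a film of $L\times L\times M$ spins is studied in the quantum Heisenberg model of arbitrary fixed spin, with the exchange interaction between magnons kept in full. It is proved that at low temperature $T$ (in exchange units) and low density the uniform mode holds $(N-N_c)_+$ of the $N$ magnons, up to an explicit small error, where $N_c$ is the ideal-gas critical number. The grand canonical occupation numbers are shown to be close to the Bose distribution in total variation. At fixed thickness $N_c\simeq(TL^2/4\pi)\ln(TL^2)$, and the width $L$ may be as large as $\exp[o(T^{-1/2})]$. The same estimate proves the logarithmic spin-wave law for the magnetization of the infinite two-dimensional ferromagnet in fields as weak as $\exp[-o(T^{-1/2})]$.
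\end{abstract}

\section{Introduction}

Quasiparticles which thermalize faster than they decay form, for a time, a gas with a conserved particle number, and such a gas can undergo Bose--Einstein condensation. For magnons this was observed in pumped films of yttrium iron garnet \cite{Demo}. In an ideal gas with levels $\varepsilon_\bk$, counted from the lowest one, the condensate contains
\begin{equation}\label{ideal}
N_{\mathbf 0}\simeq(N-N_c)_+,\qquad N_c=\sum_{\bk\ne0}\frac1{e^{\varepsilon_\bk/T}-1}
\end{equation}
particles. Bugrij and Loktev \cite{BL} developed this picture for films of finite size. They calculated the spectral distribution of the magnons and found that condensation is governed by the ratio $N/T$.

Their starting point is the assumption that the magnon gas is ideal. In a film this assumption is delicate. At fixed thickness the critical density grows logarithmically with the width, and the infinite film has no spontaneous magnetization \cite{MW}. The interaction therefore has to be controlled on all lengths between the thermal wavelength and the size of the sample. Spin-wave expansions and self-consistent approximations \cite{Dyson,Tak,TSB} do not provide error bounds.

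Rigorous work on the Heisenberg ferromagnet has taken two directions. The leading term of the free energy is known to be that of ideal magnons in three dimensions \cite{CGS}, in one dimension \cite{NS}, and, by recent work of Klippel, in two \cite{K1,K2}. The two-dimensional result allows a field $h$, with an error of relative order $T^{1/27}$ up to logarithms. It cannot resolve values of $h/T$ below this error. In the second direction, a series of preprints by OpenAI establishes spontaneous magnetization in dimensions $d\ge3$ \cite{O1} and, for $d=3$, Bloch's law \cite{O2}, its first lattice correction and the distribution of the total magnetization \cite{O3}. The ordering argument uses flows of finite energy to infinity, which do not exist in a film.

In this paper we prove (\ref{ideal}) and the Bose distribution for the interacting film, down to a single atomic layer. The admissible widths and inverse fields exceed every power of $1/T$. To our knowledge neither the condensation threshold nor the two-dimensional magnetization law had been proved in this range.

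Three ideas are taken from \cite{O1,O2}. Stable polynomials \cite{BBL} are used to bound the probability of many reversed spins. After some exchange cycles have been revealed, a determinant identity replaces the others by a Markov walk. This walk is estimated by routing a flow around the revealed cycles. We add a bound on reversed spins in terms of the density alone, which needs neither pinned spins nor transience, and an inequality which removes exceptional environments at the cost of their probability. Together they bound the susceptibility with the asymptotically exact constant (Sec.~3). We then pass from the susceptibility to the occupation numbers (Sec.~4) and to a fixed number of magnons (Sec.~5).

\section{Model and general relations}

Let $\Lambda$ be a box of $L\times L\times M$ sites of the cubic lattice with free faces, where $1\le M\le L$, and let $V=L^2M$. Each site carries a spin $S$, and
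\begin{equation}
H=J\sum_{\av{xy}}(S^2-\mathbf S_x\cdot\mathbf S_y),\qquad n_x=S-S^z_x,\qquad \hat N=\sum_xn_x .
\end{equation}
We use units in which $JS=k_B=1$ and write $\beta=1/T$. Throughout, $T<1$ and $L\sqrt T\ge2$, so the film is wider than the thermal wavelength. The letters $c,C$ denote positive constants which depend only on $S$.

The Zeeman gap $\varepsilon_H$ and the chemical potential $\mu$ enter only through $h=\varepsilon_H-\mu>0$. We put $z=e^{-\beta h}$ and denote by $\av{\cdot}$ the Gibbs state of $H_h=H+h\hat N$. The Gibbs state of $H$ in the sector $\hat N=N$ is denoted by $\av{\cdot}_N$.

Set $a_x=S^+_x/\sqrt{2S}$ and $a(f)=\sum_xf_xa_x$ for real $f$. Then
\begin{equation}\label{comm}
[a_x,a_y^*]=\delta_{xy}\Bigl(1-\frac{n_x}S\Bigr),\qquad
a_x^*a_x=n_x-\frac{n_x(n_x-1)}{2S}\ge\frac{n_x}{2S}.
\end{equation}
With $\cL X=[X,H_h]$, the exact equation of motion is
\begin{equation}\label{eom}
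\cL a(f)=a(\omega f)+\xi(f),\qquad \xi(f)=-\sum_{\av{xy}}(f_x-f_y)K_{xy}.
\end{equation}
Here $K_{xy}=(n_ya_x-n_xa_y)/S$, $\omega=\varepsilon+h$, and $(\varepsilon f)_x=\sum_{y\sim x}(f_x-f_y)$. We write $G=\omega^{-1}$. The normalized eigenfunctions $\varphi_\bk$ of $\varepsilon$ are products of cosines, with $\varphi_\bk^2\le8/V$ and
\begin{equation}
\varepsilon_\bk=4\sum_{j=1}^3\sin^2\frac{\pi k_j}{2L_j},\qquad 0\le k_j<L_j,\qquad (L_1,L_2,L_3)=(L,L,M).
\end{equation}
The uniform mode $\bk=\mathbf 0$ is present, as rotational symmetry requires. (The sine modes used in \cite{BL} correspond to pinned surface spins.) We put
$$a_\bk=a(\varphi_\bk),\qquad \omega_\bk=\varepsilon_\bk+h,\qquad b(\nu)=(e^{\beta\nu}-1)^{-1}.$$

The infrared cutoff, the scale of the density and the small parameter of the problem are
\begin{equation}\label{par}
\begin{gathered}
\ell=\min\{L,\max(h^{-1/2},2T^{-1/2})\},\\
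\varrho=T^{3/2}+\frac TM\ln(\ell\sqrt T)+\frac T{hV},\qquad
\delta=\frac\varrho{\sqrt T}+\sqrt T\ln\frac1T .
\end{gathered}
\end{equation}
The three terms of $\varrho$ bound the volume, surface and condensate contributions to the ideal-gas density. Our results are as follows.

\begin{theorem}
There are $c,C$ such that, if $\delta\le c$ and $\varrho\ln\ell\le c$, then
\begin{equation}\label{T1}
\Bigl|\av{\hat N}-\sum_\bk b(\omega_\bk)\Bigr|+\sum_\bk\bigl|\av{a_\bk^*a_\bk}-b(\omega_\bk)\bigr|\le C\sqrt\delta\,\varrho V .
\end{equation}
\end{theorem}

\begin{theorem}
Let $N_c$ be given by (\ref{ideal}), and put $\bar N=\max(N,N_c)$, $\bar n=\bar N/V$ and $\bar\delta=\bar n/\sqrt T+\sqrt T\ln(1/T)$. There are $c,C$ such that, if $\bar\delta\le c$ and $\bar n\ln L\le c$, then
\begin{equation}\label{T2}
\bigl\langle\,|a_{\mathbf 0}^*a_{\mathbf 0}-(N-N_c)_+|\,\bigr\rangle_N\le C\bigl(\bar\delta^{1/2}\bar N+TL^2\bigr).
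\end{equation}
\end{theorem}

By (B.3) below, $TL^2/N_c\le C/[M\sqrt T+\ln(L\sqrt T)]$. The last term of (\ref{T2}) is thus negligible when $L\sqrt T$ is large.

The proofs use the Duhamel scalar product \cite{DLS} and two norms:
$$(X,Y)=\int_0^\beta\av{e^{\tau H_h}X^*e^{-\tau H_h}Y}\,d\tau,\qquad \|X\|^2=(X,X),\qquad \eqn X^2=\av{X^*X}.$$
In an eigenbasis of $H_h$ one checks that $\cL$ is self-adjoint for this product and that
\begin{equation}\label{duh}
(X,\cL Y)=\av{[Y,X^*]},\qquad \eqn X^2=(X,F(\cL)X),\qquad F(\nu)=\nu\,b(\nu).
\end{equation}
Evaluating the commutator $[\cL a(f),a(f)^*]$, we obtain
\begin{equation}\label{dc}
\begin{split}
\|\cL a(f)\|^2={}&\sum_{\av{xy}}(f_x-f_y)^2\frac{\av{S^z_xS^z_y+\mathbf S_x\cdot\mathbf S_y}}{2S^2}\\
&+h\sum_xf_x^2\Bigl(1-\frac{\av{n_x}}S\Bigr)\le f\cdot\omega f .
\end{split}
\end{equation}
This is the input of Bogoliubov's inequality, which bounds the transverse susceptibility $\|a_x\|^2$ from below. The main task is to find a matching upper bound.

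\section{Susceptibility of a thin film with interacting magnons}

Let $r=\max_x\av{n_x}$.

\begin{proposition}
Let $\Lambda'\subset\Lambda$ be a box of size $L'\times L'\times M'$ containing $x$, with $M'\le L'$ and $L'\ge3$. Let $G'$ be the function $G$ of this box, again with free faces. If $r\ln L'<10^{-4}$, then
\begin{equation}\label{sus}
\|a_x\|^2\le(1+Cr)\,G'(x,x)+Cr+C\beta r^2 .
\end{equation}
\end{proposition}

We replace each spin by $2S$ spins $1/2$, called \emph{slots}. Let $\sigma_{ij}$ exchange the slots $i$ and $j$, and consider the Hamiltonian $\sum_{\{i,j\}}q_{ij}(1-\sigma_{ij})$. Here $q_{ij}=1/(2S)$ for slots on neighbouring sites, $q_{ij}=\lambda$ for slots on the same site, and $q_{ij}=0$ otherwise. The on-site term commutes with the rest and vanishes exactly when every site has spin $S$. The original model is therefore recovered as $\lambda\to\infty$. We work at finite $\lambda$, with estimates that do not depend on it.

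In T\'oth's representation \cite{Toth}, each pair of slots is exchanged at the times of a Poisson process of rate $q_{ij}$ on the time circle of length $\beta$. This defines a permutation $\pi$ of the slots. The matrix element of $e^{-\beta H}$ between the sets $D,D'$ of down spins is the probability that $\pi D=D'$. The world lines close into cycles $\gamma$, and $|\gamma|$ denotes the number of periods in $\gamma$. An up cycle has weight $1$ and a down cycle has weight $z^{|\gamma|}$. We split their sum as
\begin{equation}\label{split}
1+z^{|\gamma|}=2z^{|\gamma|}+(1-z^{|\gamma|}),
\end{equation}
and call a cycle \emph{frozen} if it carries the first weight and \emph{mobile} if it carries the second. After division by the partition function $Z$, this gives a probability measure $\mathbb P$, with expectation $\mathbb E$, which is invariant under time shifts. The Gibbs law of the spins is obtained by turning each frozen cycle down with probability $1/2$ and leaving all other cycles up.

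\begin{lemma}
Any $n$ given slots are all down with probability at most $(2np)^n$, where $p=r/(2S)$.
\end{lemma}

\begin{proof}
By symmetry between the slots of a site, each slot is down with probability at most $p$. We may assume $np\le1/2$.

A polynomial is called stable if it does not vanish when all its variables have positive imaginary parts. We use the following facts from \cite{BBL}. A convex combination of a stable multiaffine polynomial and its image under a transposition of two variables is stable. Positive rescaling of variables, identification of variables, differentiation, substitution of real values and limits of bounded degree all give a stable polynomial or zero.

Starting from $\prod_i(u_i+v_i)$ and discretizing time, we see that the Poisson average of $\prod_i(u_i+v_{\pi(i)})$ is stable. It equals
$$\sum_{D,D'}\mathrm{Prob}(\pi D=D')\prod_{i\in D}u_i\prod_{j\notin D'}v_j .$$
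Let $A$ be the given set of slots. For each $j\notin A$ put $u_j=zs$, $v_j=s$ and take the coefficient of $s$. This is the trace over the slot $j$. Then put $u_i=u$, $v_i=1$ for $i\in A$. The result is a polynomial $\sum_{m\le n}t_mu^m$ with nonnegative coefficients, $t_0>0$, and only real zeros. It therefore has the form $t_0\prod_{i=1}^n(1+\theta_iu)$ with $\theta_i\ge0$. The inequality between the arithmetic and geometric means gives
$$t_n\le t_0\,(t_1/nt_0)^n .$$

Now $z^mt_m/Z$ is the sum of all elements of the reduced density matrix of $A$ between states with $m$ down spins. This matrix is positive semidefinite, so $zt_1/Z\le n^2p$. Also $1\ge t_0/Z\ge1-np\ge1/2$. Hence $z^nt_n/Z\le(2np)^n$.
\end{proof}

Call a site \emph{blocked} at time $t$ if one of its slots lies on a frozen cycle. Any $n$ frozen slots are all turned down with probability at least $2^{-n}$. Summing over the choices of slots, we find
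\begin{gather}
\mathbb P(n\text{ given sites are blocked at time }t)\le(4nr)^n,\label{block}\\
\av{n_xn_y}\le16r^2\quad(x\ne y),\qquad \av{n_x(n_x-1)}\le16r^2.\label{pair}
\end{gather}

We turn to the correlation function. A spin lowered at the point $P=(i,s)$ can be raised at $Q=(j,t)$ only if both points lie on one cycle $\gamma$. That cycle is down from $P$ to $Q$, for a time $d(P,Q)$, and up elsewhere. The correlation function thus equals $\mathbb E\,g(P,Q)$, where
\begin{equation}\label{g}
g(P,Q)=\frac{e^{-hd(P,Q)}}{1-z^{|\gamma|}}
\end{equation}
if $P,Q$ lie on the same \emph{mobile} cycle $\gamma$, and $g=0$ otherwise. In particular,
\begin{equation}\label{chi}
\|a_x\|^2=\frac1{2S\beta}\int_0^\beta\!\!\int_0^\beta\sum_{i,j\text{ at }x}\mathbb E\,g\bigl((i,s),(j,t)\bigr)\,ds\,dt .
\end{equation}

Let $\mathcal F$ denote the collection of frozen world lines, and let $U_t$ be the set of slots which they leave free at time $t$. Consider a Markov walk on $U_t$ in this $\beta$-periodic environment. It jumps between free slots at the rates $q_{ij}$. When a frozen line jumps onto the walker, the walker is moved to the vacated slot. For $s<t<s+\beta$ define
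$$G_{\mathcal F}(P,Q)=\sum_{n\ge0}e^{-h(t-s+n\beta)}\,\mathrm{Prob}(\text{the walk from }P\text{ is at }j\text{ at time }t+n\beta).$$
An event determined by $\mathcal F$ is called \emph{increasing} if it persists when another cycle is frozen.

\begin{lemma}
(a) For free points $P,Q$ at different times, $\mathbb E[g(P,Q)\,|\,\mathcal F]=G_{\mathcal F}(P,Q)$.

(b) For every increasing event $B$, $\mathbb E[\mathbf 1_B\,g(P,Q)]\le\mathbb P(B)$.
\end{lemma}

\begin{proof}
(a) Fix the slots occupied by frozen lines at time $0$, and call the lines issuing from them marked. The Poisson exchanges can be generated by two independent families of clocks, the first used on pairs touching a marked line and the second on all other pairs. The marked lines depend only on the first family. Given $\mathcal F$, the remaining exchanges are therefore Poisson on the pairs of free slots, reweighted by $\prod_{\rm mobile}(1-z^{|\gamma|})$.

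Let $\Pi_1$ and $\Pi_2$ be the matrices of the bijections $U_s\to U_t$ and $U_t\to U_{s+\beta}=U_s$, with rows indexed by the starting slots. Put
$$\mathsf A=\begin{pmatrix}1&-e^{-h(t-s)}\Pi_1\\-e^{-h(\beta-t+s)}\Pi_2&1\end{pmatrix}.$$
Then $\det\mathsf A$ is exactly the reweighting factor, and $g(P,Q)=(\mathsf A^{-1})_{PQ}$. Denoting the unweighted Poisson average by a bar, we have
$$\mathbb E[g(P,Q)\,|\,\mathcal F]=\overline{(\operatorname{adj}\mathsf A)_{PQ}}\,\big/\,\overline{\det\mathsf A}.$$

The average of any minor of $\Pi_1$ or $\Pi_2$ equals the same minor of the averaged matrix (see \cite{O1,O2}, and \cite{AK,DLM} for related earlier identities). Indeed, a transposition matrix $\sigma$ differs from $1$ by a matrix of rank one, so all minors of $(1-\theta)1+\theta\sigma$ are affine in $\theta$. This proves the claim for one transposition performed with probability $\theta$. The Cauchy--Binet formula extends it to independent products, including the forced moves, and a limit extends it to continuous time.

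Every minor of $\mathsf A$ is a fixed linear combination of products of one minor of $\Pi_1$ and one minor of $\Pi_2$, and the two matrices are independent under the unweighted law. The ratio above is therefore $(\bar{\mathsf A}^{-1})_{PQ}=G_{\mathcal F}(P,Q)$.

(b) Let $\gamma$ be the cycle through $P$. If it is mobile, then
$$g\le1+\frac{z^{|\gamma|}}{1-z^{|\gamma|}}.$$
The first term contributes $\mathbb P(B,\ \gamma\text{ mobile})$. The second changes the weight of $\gamma$ to $z^{|\gamma|}$, which is half its frozen weight. Freezing $\gamma$ preserves $B$, so this term contributes at most $\frac12\mathbb P(B,\ \gamma\text{ frozen})$.
\end{proof}

Part (b) is what makes very weak fields accessible. A walker enclosed by frozen lines can have a Green function of order $1/(\beta h)$, yet such environments contribute no more than their probability.

For a real function $w$ on $U_t$ put
$$\mathcal E_t(w)=\sum_{\{i,j\}\subset U_t}q_{ij}(w_i-w_j)^2+h\sum_{i\in U_t}w_i^2 .$$
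The next lemma is deduced from (\ref{block}) in Appendix A.

\begin{lemma}
Under the hypotheses of the Proposition, there are an increasing event $B_t$ and a variable $R_t\ge0$, both determined by $U_t$, such that
$$\mathbb P(B_t)\le Cr^2,\qquad \mathbb ER_t\le(1+Cr)G'(x,x)+Cr,$$
and such that outside $B_t$, for all $w$,
\begin{equation}\label{res}
\frac1{2S}\Bigl(\sum_{i\in U_t,\ i\text{ at }x}w_i\Bigr)^2\le R_t\,\mathcal E_t(w).
\end{equation}
\end{lemma}

\begin{proof}[Proof of the Proposition]
By Lemma 2(b), the event $B_s\cup B_t$ contributes at most $C\beta r^2$ to (\ref{chi}).

Let $f_t(i)=(2S)^{-1/2}$ if $i$ is a free slot at $x$ and $B_t$ does not occur, and let $f_t(i)=0$ otherwise. By Lemma 2(a), the rest of (\ref{chi}) equals $\beta^{-1}\mathbb EI$, where
$$I=\int_0^\beta f_s\cdot w_s\,ds,\qquad w_s(i)=\int_s^{s+\beta}\sum_jG_{\mathcal F}\bigl((i,s),(j,t)\bigr)f_t(j)\,dt .$$
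Between forced moves $w$ obeys the backward equation of the walk with source $f$. Multiplying that equation by $w_s$ gives
$$-\tfrac12\,\partial_s(w_s\cdot w_s)+\mathcal E_s(w_s)=f_s\cdot w_s .$$
A forced move only relabels the values of $w$, and $w$ is periodic. Hence $I=\int_0^\beta\mathcal E_s(w_s)\,ds$. By (\ref{res}) and the Cauchy--Schwarz inequality, $I^2\le I\int_0^\beta R_s\,ds$. Thus $I\le\int_0^\beta R_s\,ds$, and taking the expectation proves (\ref{sus}).
\end{proof}

\section{Spectral distribution of the interacting magnons}

We now prove Theorem 1. Suppose provisionally that
\begin{equation}\label{boot}
r\le\alpha\varrho ,
\end{equation}
where $\alpha\ge1$ will be fixed below. Constants which depend on $\alpha$ are written $C_\alpha$. The constant $c$ of the theorem is chosen after $\alpha$.

Take a box $\Lambda'\ni x$ with $L'=\min(L,\lceil\ell^3\rceil)$ and $M'=\min(M,L')$, placed so that $x$ is at distance at least $L'/3$ from $\Lambda\setminus\Lambda'$. Since $\varrho\ln\ell\le c$, the Proposition applies. Appendix B shows that
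\begin{equation}\label{GG}
G'(x,x)\le G(x,x)+C\varrho,\qquad G(x,x)\le C(\beta\varrho+\ln\beta).
\end{equation}

The departure from ideality is measured by
$$\eta(f)=a(f)-\cL a(Gf),\qquad\text{so that}\qquad \xi(f)=-\eta(\omega f).$$
Let $1_x$ be the indicator of the site $x$. From (\ref{comm}), (\ref{duh}) and (\ref{dc}),
$$\|\eta(1_x)\|^2\le\|a_x\|^2-2(1-r/S)\,G(x,x)+G(x,x).$$
The leading terms cancel because the coefficient of $G'$ in (\ref{sus}) is $1+O(r)$. We are left with
\begin{equation}\label{eta}
\|\eta(1_x)\|^2\le C_\alpha\kappa,\qquad \kappa=\varrho(\beta\varrho+\ln\beta)=\varrho\,\delta\sqrt\beta .
\end{equation}

To pass to equal-time averages, we smooth the operator $a_x$. With $f^s=e^{-s\omega}1_x$, equation (\ref{eom}) gives
\begin{equation}\label{smooth}
\tilde a_x:=e^{\beta\cL/4}a(f^{\beta/4})=a_x+\int_0^{\beta/4}e^{s\cL}\xi(f^s)\,ds .
\end{equation}
We estimate the integrand in two ways, using the heat kernel bounds (B.4).

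For $s\le\sqrt\beta$ we use the expression of $\xi$ through $K=K_{xy}$. By (\ref{duh}), the function $\eqn{e^{s\cL}K}^2$ is logarithmically convex in $s$. At $s=0$ it equals $\av{K^*K}$, which is at most $C_\alpha\varrho^2$ by (\ref{pair}). At $s=\beta/2$ it equals $\av{KK^*}\le C$. It is therefore at most $C_\alpha\varrho^{2-4s/\beta}\le C_\alpha\varrho^2$, where we used $\varrho\ge T^{3/2}$. Hence
$$\eqn{e^{s\cL}\xi(f^s)}\le C_\alpha\varrho\,\|\nabla f^s\|_1\le C_\alpha\varrho\,s^{-1/2}.$$

For $\sqrt\beta\le s\le\beta/4$ we use $\sup_\nu F(\nu)e^{2s\nu}\le C/s$. This holds because $F(\nu)\le T+|\nu|$ for $\nu\le0$, while
$$\Phi(\nu):=F(\nu)e^{\beta\nu/2}=\frac\nu{2\sinh(\beta\nu/2)}\le T .$$
Together with (\ref{eta}) it gives
$$\eqn{e^{s\cL}\xi(f^s)}\le C_\alpha s^{-1/2}\sqrt\kappa\,\|\omega f^s\|_1\le C_\alpha\sqrt\kappa\,s^{-3/2}.$$
Integrating the two bounds, we obtain
\begin{equation}\label{close}
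\eqn{a_x-\tilde a_x}^2\le C_\alpha\bigl(\varrho^2\sqrt\beta+\kappa/\sqrt\beta\bigr)\le C_\alpha\varrho\,\delta .
\end{equation}

We can now remove the assumption (\ref{boot}). Put $f=f^{\beta/4}$, so that $\|f\|_1\le1$. By (\ref{dc}), (\ref{eta}) and (B.1),
$$\eqn{\tilde a_x}^2=(a(f),\Phi(\cL)a(f))\le2T\|\eta(f)\|^2+2T\,f\cdot Gf\le C_\alpha\varrho\,\delta+C\varrho .$$
With (\ref{comm}) and (\ref{close}) this gives $r\le(C_1+C_\alpha\delta)\varrho$, where $C_1\ge1$ does not depend on $\alpha$. Choose $\alpha=3C_1$, and then $c$ so small that $C_\alpha\delta\le C_1$. We have shown that $r\le\alpha\varrho$ implies $r\le\frac23\alpha\varrho$.

The hypotheses of the theorem persist when $h$ is increased. The ratio $r/\varrho$ is continuous in $h$ and tends to zero as $h\to\infty$. It cannot take values in $(\frac23\alpha,\alpha]$, so (\ref{boot}) holds in the whole admissible range. From now on $C_\alpha=C$.

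It remains to treat the individual modes. Put $\eta_\bk=\eta(\varphi_\bk)$ and
$$\tilde a_\bk=\sum_x\varphi_\bk(x)\tilde a_x=e^{\beta(\cL-\omega_\bk)/4}a_\bk .$$
By orthogonality of the $\varphi_\bk$, sums of squared norms over $\bk$ and over $x$ are equal. Thus $\sum_\bk\|\eta_\bk\|^2\le C\kappa V$. In the same way, (\ref{close}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{s1}
\sum_\bk\bigl|\eqn{a_\bk}^2-\eqn{\tilde a_\bk}^2\bigr|\le C\sqrt\delta\,\varrho V .
\end{equation}

Let $\mu_\bk=\av{[a_\bk,a_\bk^*]}\in[1-r/S,1]$. The definition of $\eta$, with (\ref{duh}) and (\ref{dc}), yields
$$(\cL-\omega_\bk)a_\bk=-\omega_\bk\eta_\bk,\qquad
\|a_\bk\|^2=\frac{\mu_\bk}{\omega_\bk}+(a_\bk,\eta_\bk),\qquad
\|a_\bk\|\le\omega_\bk^{-1/2}+\|\eta_\bk\| .$$
We compare
$$\eqn{\tilde a_\bk}^2=e^{-\beta\omega_\bk/2}(a_\bk,\Phi(\cL)a_\bk)\qquad\text{with}\qquad b(\omega_\bk)=e^{-\beta\omega_\bk/2}\,\Phi(\omega_\bk)/\omega_\bk .$$
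Since $|\Phi'|\le1$ and $\Phi\le T$,
\begin{align*}
\bigl|\eqn{\tilde a_\bk}^2-\mu_\bk b(\omega_\bk)\bigr|&\le e^{-\beta\omega_\bk/2}(\omega_\bk+T)\|a_\bk\|\,\|\eta_\bk\|\\
&\le CT\bigl(\|\eta_\bk\|^2+e^{-\beta\omega_\bk/4}\omega_\bk^{-1/2}\|\eta_\bk\|\bigr).
\end{align*}
By (B.1), the sum over $\bk$ is at most $C(T\kappa+\sqrt{T\kappa\varrho})V\le C\sqrt\delta\,\varrho V$. Replacing $\mu_\bk$ by $1$ costs at most $C\varrho^2V$. Finally, $|\av{\hat N}-\sum_\bk\av{a_\bk^*a_\bk}|\le C\varrho^2V$ by (\ref{comm}) and (\ref{pair}). Together with (\ref{s1}), this proves Theorem 1.

Two consequences should be noted. First, the distribution of magnons over the mode energies, which is the quantity studied in \cite{BL}, differs from the ideal one by at most $C\sqrt\delta\,\varrho V$ in total variation. The same bound holds after convolution with any normalized nonnegative instrumental profile.

Second, the hypotheses involve $\ell$ rather than $L$, so we may let $L\to\infty$ at fixed $h$, $T$ and $M$. Let $m(T,h)$ be any limit point of the magnetization per site. At fixed $M$ and low $T$ the modes with $k_3\ne0$ are exponentially suppressed, and the others have density of states $1/(4\pi M)$ per site near the bottom of the band. For $h\le T$ the ideal density is comparable to $\varrho$. Hence
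\begin{equation}\label{mag}
S-m(T,h)=[1+o(1)]\,\frac T{4\pi M}\ln\frac1{1-e^{-h/T}}
\end{equation}
whenever $T\to0$ with $h\le T$ and $\sqrt T\ln(1/h)\to0$.

\section{Bose condensation in thin films at a fixed number of magnons}

To prove Theorem 2 we use the rotational symmetry. Write the total spin as $SV-m$, and let $W_m$ be the trace of $e^{-\beta H}$ over the highest-weight vectors with this spin. The members of a multiplet have the same exchange energy and $\hat N=m+j$, where $0\le j\le2(SV-m)$. Since $a_{\mathbf 0}=S^+_{\rm tot}/\sqrt{2SV}$,
\begin{equation}\label{j}
a_{\mathbf 0}^*a_{\mathbf 0}=j\Bigl(1-\frac{2m+j-1}{2SV}\Bigr),\qquad 0\le j-a_{\mathbf 0}^*a_{\mathbf 0}\le\frac{\hat N^2}{SV}.
\end{equation}
Thus $m$ plays the role of the number of magnons outside the condensate. Under the hypotheses of the theorem $\bar N\le SV/2$. The distributions of $m$ in the two ensembles are
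$$P_N(m)\propto W_m\mathbf 1_{m\le N},\qquad P_h(m)=\frac{W_m\zeta_h(m)}{Z(h)},\qquad \zeta_h(m)=\sum_{i=m}^{2SV-m}z^i .$$

Let $h\ge h_0=T/\bar N$. The function $\zeta_h$ is decreasing. Since $z^{SV}\le e^{-S/\bar n}\le1/2$,
\begin{equation}\label{zeta}
\tfrac12z^m\le(1-z)\zeta_h(m)\le z^m\qquad(m\le\bar N).
\end{equation}
By (B.3) we have $\varrho\le C\bar n$, so Theorem 1 applies with an error $CE$, where $E=\bar\delta^{1/2}\bar N$. Put $\mathcal N(h)=\sum_{\bk\ne0}b(\omega_\bk)$. From $|b'(\nu)|\le T/\nu^2$ and (B.2),
\begin{equation}\label{lip}
0\le-\mathcal N'(h)\le CTL^4\quad(h\ge0),\qquad 0\le N_c-\mathcal N(h_0)\le CTL^2 ,
\end{equation}
where the second bound uses $\bar N\ge cTL^2$.

We first show that $m$ is concentrated under $P_h$. By (\ref{j}) and Theorem 1,
\begin{equation}\label{mean}
\av m\le\av{\hat N}-\av{a_{\mathbf 0}^*a_{\mathbf 0}}\le\mathcal N(h)+CE .
\end{equation}
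For the lower tail put $h'=h+L^{-2}$ and $z'=e^{-\beta h'}$. We have
$$\frac d{dh}\ln[(1-z)Z(h)]=-\beta\,[\av{\hat N}-b(h)]\le-\beta\,[\mathcal N(h)-CE].$$
For $y\le N_c$, (\ref{zeta}) and (\ref{lip}) therefore give
$$P_h(m\le y)\le2e^{y/(TL^2)}\frac{(1-z')Z(h')}{(1-z)Z(h)}\le C\exp\frac{y-\mathcal N(h)+CE}{TL^2}.$$
Consequently $\av{(\mathcal N(h)-m)_+}\le C(E+TL^2)$. Combining this with (\ref{mean}), we get
\begin{equation}\label{conc}
\av{|m-\mathcal N(h)|}\le\Delta:=C(E+TL^2)\qquad(h\ge h_0).
\end{equation}
We take the constant large enough that also $N_c-\mathcal N(h_0)\le\Delta$.

Next we show that
\begin{equation}\label{can}
\av{|m-\min(N,N_c)|}_N\le C\Delta .
\end{equation}
This is trivial if $N\le2\Delta$. Otherwise choose $h\ge h_0$ with
$$\mathcal N(h)=\min\{N-2\Delta,\mathcal N(h_0)\}\ge\min(N,N_c)-2\Delta .$$
By (\ref{conc}), $P_h(m\le N)\ge1/2$. Under the conditional law $P_h(\,\cdot\,|\,m\le N)$ the mean of $|m-\mathcal N(h)|$ is thus at most $2\Delta$. The density of $P_N$ with respect to this law is proportional to $1/\zeta_h(m)$, which increases with $m$. Hence $\av{(\mathcal N(h)-m)_+}_N\le2\Delta$, which bounds the downward deviations in (\ref{can}).

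If $N\le N_c+2\Delta$, the upward deviations are at most $2\Delta$, because $m\le N$. If $N>N_c+2\Delta$, then $h=h_0=T/N$. By (\ref{zeta}) the density just mentioned is at most $2z^{-N}=2e$, so $\av{(m-N_c)_+}_N\le4e\Delta$. This proves (\ref{can}).

Since $j=N-m$ and $N^2/(SV)\le CE$, Theorem 2 follows from (\ref{j}) and (\ref{can}).

Consider now a film of fixed thickness, and let
$$T\to0,\qquad L\sqrt T\to\infty,\qquad \sqrt T\ln L\to0,\qquad N/N_c\to u\in(0,\infty).$$
Then $\bar n=O(T\ln L)$, and the right-hand side of (\ref{T2}) is $o(N)$. Restoring the exchange constant, we find
\begin{equation}\label{final}
\frac{a_{\mathbf 0}^*a_{\mathbf 0}}N\to\Bigl(1-\frac1u\Bigr)_+,\qquad N_c\simeq\frac{TL^2}{4\pi JS}\ln\frac{TL^2}{JS}.
\end{equation}
The convergence is in the mean absolute deviation, so the fluctuations of the condensate fraction also vanish. Up to the slowly varying logarithm, this fraction depends on $N$ and $T$ only through $N/T$. The scaling found in \cite{BL} for the ideal gas is therefore retained by the interacting film.

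The thickness need not be fixed. The first statement in (\ref{final}) holds uniformly in $M\le L$ if the condition $\sqrt T\ln L\to0$ is replaced by
$$\ln L=o\bigl(\min\{\sqrt{M/T},\,T^{-3/2}\}\bigr).$$
This covers the crossover from a monolayer to a thick film, in which the volume term of $N_c$ dominates.

\section{Conclusion}

For the exchange ferromagnet at low temperature, the ideal-gas description of magnon condensation in a film is a consequence of the spin Hamiltonian. Neither the bound $n_x\le2S$ nor the exchange interaction between magnons changes the threshold, the condensate fraction or the distribution over modes at leading order.

The results have definite limits. The dipolar interaction and the kinetics of pumping are not included. The temperature must be small compared with $JS$, and the constants have not been evaluated, so no numerical claim is made about yttrium iron garnet at room temperature. The infinite three-dimensional crystal at zero field, treated in \cite{O1,O2,O3}, lies outside our hypotheses.

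Finally, spin-wave theory \cite{Tak} suggests that at fixed thickness the ideal-gas laws remain valid whenever $T\ln L\ll1$, whereas we need $T\ln^2L\ll1$. One source of this restriction is Appendix A, where large clusters of blocked sites are excluded everywhere in the box. We have not proved the wider range.

\section*{Appendix A}

We prove Lemma 3 at a fixed time $t$. All sites belong to $\Lambda'$, and distances are taken in the maximum norm. Paths follow lattice bonds. A \emph{cluster} is a maximal set of blocked sites connected by steps of distance one, diagonal steps included. For a cluster $\Gamma$, let $\Gamma^+$ be the set of sites within distance one of $\Gamma$, and let $[\Gamma]$ be the smallest box containing $\Gamma$. The sites of $\Gamma^+\setminus\Gamma$ are unblocked.

\emph{The exceptional event.} Put $k=\min(L',\lfloor1/(1000r)\rfloor)$. Let $B_t$ be the event that some cluster has $|\Gamma|\ge k$, or that some cluster with $|\Gamma|\ge2$ lies within distance $|\Gamma|$ of $x$. This event is increasing.

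A site has at most 26 neighbours at distance one. It therefore belongs to at most $(26e)^n\le71^n$ sets of $n$ sites connected in this sense. By (\ref{block}), the expected number of such sets which are entirely blocked is at most
$$(284nr)^n\le C(nr)^ae^{-n}\qquad(a=1,2;\ \ a\le n\le k).\eqno(\mathrm A.1)$$
Hence
$$\mathbb P(B_t)\le Cr^2\sum_{n\ge2}n^5e^{-n}+Cr^2L'^3k^2e^{-k}\le Cr^2,$$
because either $k=L'$ or $k\ge4\ln L'$. We set $R_t=0$ on $B_t$, and assume from now on that $B_t$ does not occur.

\emph{Cuts.} We need the following fact, with the proof given by Tim\'ar \cite{Timar}. A minimal set of bonds separating two sites cannot be split into nonempty parts $\Sigma_1,\Sigma_2$ such that no plaquette contains a bond of each.

Indeed, by minimality there is a path $p_1$ between the two sites which avoids $\Sigma_2$, and a path $p_2$ which avoids $\Sigma_1$. Modulo 2, $p_1+p_2$ is a sum of plaquettes. Add to $p_1$ those plaquettes of this sum which meet $\Sigma_1$. The result avoids $\Sigma_2$. It equals $p_2$ plus the other plaquettes, so it also avoids $\Sigma_1$. Its only vertices of odd degree are the two given sites, so it contains a path between them. This is a contradiction.

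\emph{The conducting component.} If $x$ is unblocked, put $x'=x$. Otherwise $\{x\}$ is a cluster, and we let $x'$ be a lattice neighbour of $x$. In both cases $x'$ lies in no box $[\Gamma]$. Let $\Omega$ be the set of sites joined to $x'$ by unblocked paths.

Let $Y$ be a component of $\Lambda'\setminus\Omega$. Both $Y$ and its complement are connected, so the bonds leaving $Y$ form a minimal cut. Their endpoints in $Y$ are blocked, and by the fact above they belong to a single cluster $\Gamma_Y$. Both lateral sides of $[\Gamma_Y]$ are shorter than $L'$, so $\Lambda'\setminus[\Gamma_Y]$ is connected. This set contains $x'$ and none of those endpoints. Therefore $Y\subset[\Gamma_Y]$.

Moreover, any two sites of $\Omega\cap\Gamma^+$ are joined by a path inside $\Gamma^+\setminus\Gamma$. Suppose they are not. Then the bonds not contained in $\Gamma^+\setminus\Gamma$ separate them, and we choose a minimal cut among these bonds. Since $\Gamma^+$ is connected, some bond of the cut touches $\Gamma$. A bond which shares a plaquette with it lies in $\Gamma^+$, so if that bond belongs to the cut it also touches $\Gamma$. By the fact above, every bond of the cut touches $\Gamma$. This is impossible, because the two sites are joined by an unblocked path.

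\emph{The energy estimate.} For a function $v$ on a set of sites $A$, put
$$\mathcal D_A(v)=\sum_{\text{bonds in }A}(\nabla v)^2+h\sum_Av^2 .$$
On $\Omega$ let $v$ be the average of $w$ over the slots of a site. By convexity, $2S\,\mathcal D_\Omega(v)$ does not exceed the part of $\mathcal E_t(w)$ which involves only slots over $\Omega$.

For each cluster $\Gamma$ of the form $\Gamma_Y$, choose a site $y_\Gamma\in\Omega\cap\Gamma^+$, with $y_{\{x\}}=x'$. Extend $v$ to $\Lambda'$ by giving it the value $v(y_{\Gamma_Y})$ on $Y$. With $\psi=G'(x,\cdot)$, we have $\mathcal D_{\Lambda'}(\psi)=G'(x,x)$ and
$$v(x')=v(x)=\sum_{\text{bonds in }\Lambda'}\nabla\psi\,\nabla v+h\sum_{\Lambda'}\psi v .$$
The gradient $\nabla v$ vanishes inside each $Y$. On a bond leaving $Y$ we expand it along a simple path in $\Gamma_Y^+\setminus\Gamma_Y$, which lies in $\Omega$. This gives
$$v(x')=\sum_{\text{bonds in }\Omega}\Bigl(\nabla\psi+\sum_\Gamma\theta_\Gamma\Bigr)\nabla v+h\sum_\Omega\Bigl(\psi+\sum_\Gamma\psi_\Gamma\Bigr)v .$$
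Here $\theta_\Gamma$ is supported on bonds in $\Gamma^+$ and is bounded by the sum of $|\nabla\psi|$ over the bonds touching $\Gamma$. The function $\psi_\Gamma$ is supported at $y_\Gamma$ and is bounded by $\sum_{[\Gamma]}\psi$.

Let $A(\Gamma)$ be the set of sites within distance $|\Gamma|$ of $\Gamma$. Then
$$\sum\theta_\Gamma^2+h\sum\psi_\Gamma^2\le C|\Gamma|^3\,\mathcal D_{A(\Gamma)}(\psi).$$
Each site belongs to at most 27 sets $\Gamma^+$. The Cauchy--Schwarz inequality now gives $v(x')^2\le R'\,\mathcal D_\Omega(v)$, where
$$R'=G'(x,x)+C\sum_\Gamma|\Gamma|^3\,\mathcal D_{A(\Gamma)}(\psi).$$
By (A.1) with $a=1$, the expectation of the last sum outside $B_t$ is at most $Cr\sum_nn^7e^{-n}\,\mathcal D_{\Lambda'}(\psi)\le Cr\,G'(x,x)$.

If $x$ is unblocked, this proves (\ref{res}) with $R_t=R'$. If $x$ is blocked, then, summing over its free slots,
$$(2S)^{-1/2}\Bigl|\sum_iw_i\Bigr|\le\sqrt{2S}\,|v(x')|+\Bigl(\sum_i|w_i-v(x')|^2\Bigr)^{1/2}.$$
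The last sum is bounded by the terms of $\mathcal E_t$ joining $x$ to $x'$, which have not been used. So (\ref{res}) holds with $R_t=R'+1$. By (\ref{block}) this case has probability at most $4r$, and the lemma is proved.

\section*{Appendix B}

Here we collect the estimates for free magnons. With $\mathbf p=(k_1/L,k_2/L,k_3/M)$ we have $4p^2\le\varepsilon_\bk\le\pi^2p^2$. Either $\ell=L$ or $h\ge\ell^{-2}$, so $\omega_\bk\ge p^2+\ell^{-2}$ for $\bk\ne0$. We treat the term $\bk=0$, the other terms with $k_3=0$, and the terms with $k_3\ge1$ separately. Comparison with integrals gives
$$\frac TV\sum_\bk\frac{e^{-\beta\varepsilon_\bk/2}}{\omega_\bk}\le\frac T{hV}+\frac{CT}M\int\frac{e^{-c\beta p^2}d^2p}{p^2+\ell^{-2}}+CT\int\frac{e^{-c\beta p^2}d^3p}{p^2}\le C\varrho .\eqno(\mathrm B.1)$$
In particular, $\sum_\bk b(\omega_\bk)\le C\varrho V$. In the same way, the modes with $\varepsilon_\bk>T$ contribute at most $C(1+\ln\beta)$ to $V^{-1}\sum_\bk\omega_\bk^{-1}$. Since $\varphi_\bk^2\le8/V$, this proves the second inequality in (\ref{GG}).

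As $M\le L$, we have $\varepsilon_\bk\ge4|\bk|^2/L^2$, and so
$$\sum_{\bk\ne0}\varepsilon_\bk^{-2}\le CL^4 .\eqno(\mathrm B.2)$$

The nonzero modes with all $p_j\le\sqrt T$ have $b(\varepsilon_\bk)\ge cT/p^2$. There are at least $T^{3/2}V/2$ of them, and those with $k_3=0$ alone contribute at least $cTL^2\ln(L\sqrt T)$ to $N_c$. Together with the integrals in (B.1) at $\ell=L$, this gives
$$c\,\frac{N_c}V\le T^{3/2}+\frac TM\ln(L\sqrt T)\le C\,\frac{N_c}V .\eqno(\mathrm B.3)$$

The heat kernel $p_s$ on $\mathbb Z$ is symmetric and unimodal. Hence $\|\nabla p_s\|_1=2p_s(0)\le Cs^{-1/2}$, and its second difference has $\ell^1$ norm at most $\|\nabla p_{s/2}\|_1^2\le C/s$. The kernel of $e^{-s\varepsilon}$ is obtained by multiplying three such kernels and folding the result into $\Lambda$ by reflections. Folding does not increase these norms. Since $he^{-sh}\le1/s$,
$$\|\nabla e^{-s\omega}1_x\|_1\le Cs^{-1/2},\qquad \|\omega e^{-s\omega}1_x\|_1\le C/s .\eqno(\mathrm B.4)$$

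Finally, we prove the first inequality in (\ref{GG}). If $\Lambda'\ne\Lambda$, then $L'\ge\ell^3$ and $h\ge\ell^{-2}$. The quantities $G(x,x)$ and $G'(x,x)$ are the mean times spent at $x$ by random walks in $\Lambda$ and $\Lambda'$, killed at rate $h$. These walks jump at total rate at most 6. They can be coupled until the first one leaves $\Lambda'$, which takes at least $\ell^3/3$ jumps. Hence
$$G'(x,x)-G(x,x)\le h^{-1}(1+h/6)^{-\ell^3/3}\le\ell^2e^{-\ell/21}\le C\ell^{-3}\le C\varrho .$$

\end{document}
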